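\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rm}{Remark}[section]
\newtheorem{Cl}{Claim}
\newtheorem{Prop}{Proposition}[section]

\title[Weak type constants and Bessel operators]{Weak type (1,1) constants for maximal operators and g-functions associated with multidimensional Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the weak type (1,1) constant of the Littlewood-Paley g-function for the $n$-dimensional Bessel heat semigroup has exact order $n^{1/4}$, uniformly in all admissible Bessel parameters. The same order is obtained for the classical heat semigroup. For g-functions and maximal operators involving time derivatives of any positive order, we determine the constant, up to factors depending only on that order, as a function of the dimension and the parameters. We also show that the constant of the heat maximal operator is $O(\log(n+1))$, uniformly in the parameters.
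\end{abstract}

\maketitle

\section{Introduction}

The study of maximal operators, square functions and conjugate functions for Bessel operators goes back to Muckenhoupt and Stein \cite{MS}. In several variables, Betancor, Castro and Curbelo \cite{BCC} obtained the weak type (1,1) of the heat maximal operator, the heat g-function and the Riesz transforms. These operators, and g-functions of higher order, were afterwards treated by Calder\'on-Zygmund theory in \cite{BCN} and \cite{CS}. In all three papers the constants depend in an unspecified way on the dimension and on the Bessel parameters.

Much has been learned recently about endpoint constants. Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to prove a dimension-free weak type (1,1) inequality for the Euclidean Riesz transforms. Their method has been extended to Dirichlet spaces \cite{CJLL} and to Dunkl operators \cite{Mu}. Li, Li and Li \cite{LLL} found a universal weak type bound for the Poisson g-function on complete manifolds. Our subject is the other two operators of \cite{BCC}, the heat maximal operator and the heat g-function. We will see that the second one admits no dimension-free bound, and we will find its rate of growth.

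Let $n\geq1$ and $\lambda=(\lambda_1,\dots,\lambda_n)\in(-1/2,\infty)^n$. On $X=(0,\infty)^n$, with the measure $dm=\prod_{j=1}^n x_j^{2\lambda_j}dx$, we consider
$$\Delta_\lambda=-\sum_{j=1}^n x_j^{-2\lambda_j}\frac{\partial}{\partial x_j}\Big(x_j^{2\lambda_j}\frac{\partial}{\partial x_j}\Big)$$
and its heat semigroup $W_t^\lambda=e^{-t\Delta_\lambda}$, whose kernel is given in \eqref{kernel}. We write $\|F\|_{1,\infty}=\sup_{\gamma>0}\gamma\, m(\{|F|>\gamma\})$, and $\|T\|_w$ is the least constant in the inequality $\|Tf\|_{1,\infty}\leq C\|f\|_1$. Our first result concerns the maximal operator
$$W_*^\lambda(f)=\sup_{t>0}|W_t^\lambda f|.$$

\begin{Th}\label{maximal}
There is an absolute constant $C$ such that, for every $n\geq1$ and every $\lambda\in(-1/2,\infty)^n$,
$$\|W_*^\lambda\|_w\leq C\log(n+1).$$
\end{Th}

For $\lambda\in[0,\infty)^n$, the bound $C(n+2\sum\lambda_j)$ follows from Deleaval's estimate for the Dunkl maximal operator \cite{De}. When every $2\lambda_j$ is a nonnegative integer, $W_t^\lambda$ is the classical heat semigroup of $\mathbb R^D$, $D=n+2\sum\lambda_j$, acting on multiradial functions. For $n=1$ the result of Men\'arguez and Soria \cite{MeS} on radial functions then gives a uniform bound. In $\mathbb R^D$, Spector and Stockdale \cite{SS} proved the bound $C\log(D+1)$, and the recent preprint of Wang, Yu, Zhang, Zhang and Zhao \cite{WYZ} lowers it to $C(1+\log\log(D+3))$. So Theorem~\ref{maximal} does not improve the Euclidean result, and for half-integer parameters of moderate size the bound of \cite{WYZ} is better. What is new in Theorem~\ref{maximal} is that it covers all real parameters with a constant independent of them. As far as we know, this independence had not been established for any fixed $n\geq2$. We do not claim that the logarithm is optimal.

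For the g-functions we obtain optimal results. If $k\geq1$ is an integer and $2\leq q\leq\infty$, let
$$g_{k,q}^\lambda(f)(x)=\big\|t^k\partial_t^kW_t^\lambda f(x)\big\|_{L^q((0,\infty),dt/t)}.$$
The g-function of \cite{BCC} is $g^\lambda=g_{1,2}^\lambda$, and $g^\lambda_{k,\infty}$ is the maximal operator of the $k$-th derivative. We put
$$\theta=\frac12\Big(k-\frac1q\Big),\qquad N=n+\sum_{j=1}^n|\lambda_j|.$$

\begin{Th}\label{gfunction}
Let $k\geq1$. There is $C_k>0$ such that, for every $2\leq q\leq\infty$, $n\geq1$ and $\lambda\in(-1/2,\infty)^n$,
$$\|g_{k,q}^\lambda\|_w\leq C_k\big(n^{\theta}+N^{\theta-1/2}\big).$$
\end{Th}

This estimate is sharp for each individual choice of the parameters.

\begin{Th}\label{sharp}
Let $k\geq1$. There is $c_k>0$ such that, for every $2\leq q\leq\infty$, $n\geq1$ and $\lambda\in(-1/2,\infty)^n$,
$$\|g_{k,q}^\lambda\|_w\geq c_k\big(n^{\theta}+N^{\theta-1/2}\big).$$
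\end{Th}

The case $k=1$, $q=2$ gives the sharp form of \cite[Theorem 1.2]{BCC}.

\begin{Cor}\label{cor}
There are absolute constants $c,C>0$ such that, for every $n\geq1$ and $\lambda\in(-1/2,\infty)^n$,
$$c\,n^{1/4}\leq\|g^\lambda\|_w\leq C\,n^{1/4}.$$
\end{Cor}

Both inequalities also hold for the classical heat semigroup on $\mathbb R^n$ (Remark~\ref{euclid}), and we have found neither of them in the literature even in that case. Note also that, for fixed $n$, $\|g_{k,q}^\lambda\|_w$ is bounded in $\lambda$ if and only if $k=1$. Li and Sj\"ogren \cite{LS} found the same threshold for the weak type (1,1) of the corresponding operators, with $q=2,\infty$, for the Laplacian with drift.

Our main tool is the filling scheme of ergodic theory (\cite{CO}, \cite{Ros}). It plays the role of the obstacle problems in \cite{OSS} and \cite{SS}, from which we take the idea of redistributing mass under a ceiling to get a weak type estimate. In particular, Proposition~\ref{discrete} is a localized discrete analogue of the low frequency estimate in \cite[Theorem 1.4]{SS}. To reach the exponent $1/4$ with no logarithmic loss, we apply it also to time derivatives of the solution, on each dyadic interval of time. The intervals are then added up by means of a convex function, in the spirit of Gundy's martingale decomposition \cite{Gu} and of the entropy argument in \cite{LLL}. Uniformity in $\lambda$ comes from an inequality of Li-Yau type (cf.\ \cite{LY}) and one of Rellich type.

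Let us collect the known facts that the proofs require. From now on we drop the superscript $\lambda$ and write $\nu_j=\lambda_j-1/2>-1$. The kernel of $W_t$ with respect to $m$ is
\begin{equation}\label{kernel}
W_t(x,y)=\prod_{j=1}^n\frac{(x_jy_j)^{-\nu_j}}{2t}I_{\nu_j}\Big(\frac{x_jy_j}{2t}\Big)e^{-(x_j^2+y_j^2)/4t}.
\end{equation}
It is positive and symmetric, and $W_t1=1$ (see \cite{BCC}). Rota's theorem and Doob's inequality (\cite{Rot}, \cite[Chapter IV]{St}) give
\begin{equation}\label{rota}
\big\|\sup_{t\geq0}|W_tF|\big\|_p\leq\frac p{p-1}\|F\|_p,\qquad 1<p<\infty.
\end{equation}
For $\nu>-1$ the modified Bessel function $I_\nu$ solves $z^2I_\nu''+zI_\nu'=(z^2+\nu^2)I_\nu$, and
\begin{equation}\label{bessel}
I_\nu(z)=\frac{(z/2)^\nu}{\Gamma(\nu+1)}\prod_{i=1}^\infty\Big(1+\frac{z^2}{j_{\nu,i}^2}\Big),\qquad \lim_{z\to\infty}\sqrt{2\pi z}\,e^{-z}I_\nu(z)=1,
\end{equation}
where the $j_{\nu,i}$ are the positive zeros of $J_\nu$ (see \cite{W}). For fixed $x$, the kernel \eqref{kernel} and its $t$-derivatives are bounded and have Gaussian decay in $y$, locally uniformly in $t>0$. This justifies the differentiations under the integral sign made below.

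Theorems~\ref{maximal}, \ref{gfunction} and \ref{sharp} are proved in Sections 2, 3 and 4, respectively. For the upper bounds it is enough to consider $f\geq0$, and we do so. The letters $c$ and $C$ stand for positive constants that depend at most on $k$, and never on $n$, $\lambda$ or $q$.

\section{Proof of Theorem~\ref{maximal}}

Let $\Lambda=\{j:\nu_j\geq2\}$, and define
$$V(x)=\sum_{j\in\Lambda}\frac{\nu_j^2}{x_j^2},\qquad
\kappa_t(x)=n+\sum_{j\in\Lambda}\min\Big\{\nu_j,\frac{t\nu_j^2}{x_j^2}\Big\}.$$
Then
\begin{equation}\label{kappa}
n\leq\kappa_t\leq\min\{n+tV,N\},\qquad \kappa_t\leq\kappa_{\sigma t}\leq\sigma\kappa_t\quad(\sigma\geq1).
\end{equation}
We will dominate $W_*$ by two auxiliary operators, one for $tV(x)\leq n$ and one for $tV(x)>n$. The domination rests on the following kernel estimates.

\begin{Prop}\label{liyau}
Let $x,y\in X$ and $\ell(r)=\log W_{e^r}(x,y)$. Then, with $t=e^r$,
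\begin{align}
\ell'(r)&\geq\tfrac12\kappa_t(y)-12\kappa_t(x),\label{K1}\\
\ell''(r)+13\ell'(r)&\geq-150\kappa_t(x).\label{K2}
\end{align}
\end{Prop}

\begin{proof}
Fix $\nu>-1$ and put $P(z)=zI_\nu'(z)/I_\nu(z)$, $Q=P-zP'$ and $\omega=\sqrt{\nu^2+z^2}$. By \eqref{bessel}, $P=\nu+\sum_i2z^2/(z^2+j_{\nu,i}^2)$. Thus $P$ increases, $Q\leq P$, and $P(0^+)=Q(0^+)=\nu$. The differential equation gives $zP'=\omega^2-P^2$. Hence
$$P\leq\omega,\qquad Q=P+P^2-\omega^2,\qquad zQ'=2\nu^2-P-(2P-1)Q.$$
Let $\bar\nu=\max\{\nu,2\}$. Wherever $Q>\bar\nu$ we have $zQ'<2\bar\nu^2-\bar\nu-(2\bar\nu-1)\bar\nu=0$. Therefore $Q\leq\bar\nu$ everywhere.

Suppose that $\nu\geq2$, so that $P\geq2$. Wherever $zQ>3\nu^2$ we have $\frac32P^2\geq P+P^2>z^2$, and so
$$(zQ)'=2\nu^2-P-(2P-2)Q\leq2\nu^2-PQ\leq 2\nu^2-\tfrac45zQ<0.$$
Since $zQ\to0$ as $z\to0^+$, we have shown that
\begin{equation}\label{Q}
Q\leq2\quad\text{if }\nu<2,\qquad Q\leq\min\{\nu,3\nu^2/z\}\quad\text{if }\nu\geq2.
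\end{equation}

Now let $\ell_j$ be the logarithm of the $j$-th factor in \eqref{kernel}. Write $\nu=\nu_j$, $a=x_j^2/2t$, $b=y_j^2/2t$ and $z=\sqrt{ab}$. Then
$$\ell_j'=-1-P(z)+\frac{a+b}2,\qquad \ell_j''+\ell_j'=-1-Q(z).$$
As $P\leq|\nu|+z$, we always have $\ell_j'\geq-1-|\nu|$. In particular, if $j\notin\Lambda$, both $\ell_j'$ and $\ell_j''+\ell_j'$ are at least $-3$.

Let $j\in\Lambda$, $\alpha=\min\{\nu,\nu^2/2a\}$ and $\beta=\min\{\nu,\nu^2/2b\}$. We claim that
\begin{equation}\label{onedim}
\ell_j'\geq-1+\beta/2-12\alpha.
\end{equation}
If $a\leq4\nu$, then $\alpha\geq\nu/8$, and \eqref{onedim} follows from $\ell_j'\geq-1-\nu$. If $a>4\nu$, then $\alpha=\nu^2/2a$ and
$$\ell_j'\geq-1-\omega+\frac{a+b}2=-1-\alpha+\frac{(a-\omega)^2}{2a}.$$
When $b\geq a/16$ we have $\beta\leq16\alpha$. When $b<a/16$ we have $\omega\leq\nu+z<a/2$, so that $(a-\omega)^2/2a\geq a/8\geq\beta/2$. In both cases \eqref{onedim} holds. Summing over $j$ gives \eqref{K1}.

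Since $z\geq\min\{a,b\}$, \eqref{Q} gives $Q\leq6(\alpha+\beta)$ for $j\in\Lambda$. Hence $\ell''+\ell'\geq-6\kappa_t(x)-6\kappa_t(y)$. By \eqref{K1}, $\kappa_t(y)\leq2\ell'+24\kappa_t(x)$, and \eqref{K2} follows.
\end{proof}

Integrating \eqref{K1} and using \eqref{kappa}, we get, for all $x,y\in X$,
\begin{align}
W_t(x,y)&\leq(s/t)^{24\kappa_t(x)}W_s(x,y),\qquad t\leq s\leq2t,\label{H1}\\
W_t(x,y)&\leq2^{24\kappa_t(x)-\kappa_t(y)/2}\,W_{2t}(x,y).\label{H2}
\end{align}

We next describe the filling scheme. Let $T_0,T_1,\dots$ be a finite or infinite sequence of positive linear operators on $L^1$ that preserve integrals. Let $0\leq F\in L^1$, $a>0$, and let $S\subset X$ be measurable. Starting from $v_{-1}=F$ and $w_{-1}=0$, define the nonnegative functions
$$e_i=\min\Big\{T_iv_{i-1},\ a\chi_S-\sum_{l<i}e_l\Big\},\qquad v_i=T_iv_{i-1}-e_i,\qquad w_i=T_iw_{i-1}+e_i.$$
Put $G=\sum_ie_i$ and $\Omega=\{G=a\}$. By induction, $T_i\cdots T_0F=v_i+w_i$ and $\|w_i\|_1=\sum_{l\leq i}\|e_l\|_1$. If $x\in S$ and $v_i(x)>0$ for some $i$, then $G(x)=a$. Consequently
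\begin{equation}\label{fill}
\begin{gathered}
G\leq a\chi_S,\qquad a\,m(\Omega)\leq\|G\|_1\leq\|F\|_1,\\
T_i\cdots T_0F=w_i\quad\text{on }S\setminus\Omega,\ \text{for every }i.
\end{gathered}
\end{equation}

The first auxiliary operator is
$$\mathcal M(f)=\sup_{t\in\mathcal T}W_tf,\qquad\mathcal T=\{2^j(1+i/n):j\in\mathbb Z,\ i=0,\dots,n-1\}.$$

\begin{Prop}\label{grid}
For $0\leq f\in L^1$ we have $\|\mathcal M(f)\|_{1,\infty}\leq C\log(n+1)\|f\|_1$.
\end{Prop}

\begin{proof}
By monotone convergence we may replace $\mathcal T$ by a finite subset $t_0<t_1<\cdots$. Given $\gamma>0$, let $p=2+\log n$ and $a=\gamma/(3ep)$. We apply the filling scheme to $f$ with $S=X$, $T_0=W_{t_0}$ and $T_i=W_{t_i-t_{i-1}}$. Let $G_j$ be the sum of those $e_i$ for which $2^j\leq t_i<2^{j+1}$. If $t\in\mathcal T\cap[2^j,2^{j+1})$, then outside $\Omega$
\begin{equation}\label{three}
W_tf=\sum_{t_i\leq t}W_{t-t_i}e_i=A_t+W_{t-2^j}R_j+W_t\Big(\sum_{t_i<2^{j-1}}e_i\Big),
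\end{equation}
where
$$A_t=\sum_{2^{j-1}\leq t_i\leq t}W_{t-t_i}e_i,\qquad R_j=\sum_{t_i<2^{j-1}}(W_{2^j-t_i}-W_{2^j})e_i.$$
The last term in \eqref{three} is at most $a\leq\gamma/3$.

For $\psi\geq0$ we have $\int A_t\psi\,dm\leq\int(G_{j-1}+G_j)\sup_{s\geq0}W_s\psi\,dm$. By \eqref{rota} and duality, $\|A_t\|_p\leq p\|G_{j-1}+G_j\|_p$. Each interval $[2^j,2^{j+1})$ contains at most $n$ points of $\mathcal T$, and $G_{j-1}+G_j\leq a$. Thus $\sum_{t\in\mathcal T}\|A_t\|_p^p\leq2np^pa^{p-1}\|f\|_1$, and
$$m\big(\{\sup_{t\in\mathcal T}A_t>\gamma/3\}\big)\leq2ne^{-p}\frac{\|f\|_1}a\leq\frac{\|f\|_1}a.$$

For the middle term we write
$$R_j=\int_0^{2^{j-1}}\Delta_\lambda W_{2^j-s}\Big(\sum_{s<t_i<2^{j-1}}e_i\Big)ds.$$
The operator $\Delta_\lambda W_\tau$ has norm at most $1/\tau$ on $L^2$, and the $e_i$ are nonnegative. Hence $\|R_j\|_2\leq\sum_{l\leq j-2}2^{l-j+2}\|G_l\|_2$. By \eqref{rota} and Young's inequality for sequences,
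$$\sum_j\big\|\sup_{s\geq0}|W_sR_j|\big\|_2^2\leq16\sum_l\|G_l\|_2^2\leq16a\|f\|_1.$$
Taking also $\Omega$ into account, we obtain
$$m(\{\mathcal M(f)>\gamma\})\leq\Big(\frac2a+\frac{144a}{\gamma^2}\Big)\|f\|_1\leq\frac{Cp}\gamma\|f\|_1.\qedhere$$
\end{proof}

The second auxiliary operator is $f\mapsto V\mathcal Gf$, where $\mathcal Gf=\int_0^\infty W_tf\,dt$. It is understood to be zero if $\Lambda$ is empty.

\begin{Prop}\label{green}
For $0\leq f\in L^1$ we have $\|V\mathcal Gf\|_{1,\infty}\leq9\|f\|_1$.
\end{Prop}

\begin{proof}
We first prove the Rellich type inequality
\begin{equation}\label{rellich}
\|V\mathcal GF\|_2\leq\tfrac43\|F\|_2,\qquad0\leq F\in L^2.
\end{equation}
In one dimension and for $\nu\geq2$, the kernel of $\mathcal G$ is $(2\nu)^{-1}\max\{x,y\}^{-2\nu}$. This follows from \eqref{kernel} and the classical formula $\int_0^\infty e^{-z\cosh\tau}I_\nu(z)\,dz/z=e^{-\nu\tau}/\nu$, $\tau\geq0$. Thus
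$$\frac{\nu^2}{x^2}\mathcal GF(x)=\frac\nu2\int_0^\infty\max\{1,\sigma\}^{-2\nu}\sigma^{2\nu+1}F(\sigma x)\,d\sigma.$$
Since $\|F(\sigma\,\cdot)\|_2=\sigma^{-\nu-1}\|F\|_2$, this operator has norm at most $\nu^2/(\nu^2-1)\leq4/3$ on $L^2$.

In $n$ dimensions, write $\Delta_\lambda=\sum_jL_j$, where $L_j$ acts in the variable $x_j$, and let $V_j=\nu_j^2/x_j^2$, $j\in\Lambda$. The resolvents $(L_j+\varepsilon)^{-1}$, $\varepsilon>0$, are dominated by the one dimensional operator $\mathcal G$. Letting $\varepsilon\to0^+$, we get $\|V_jv\|_2\leq\frac43\|L_jv\|_2$ on the domain of $L_j$. The L\"owner-Heinz inequality then gives $\|V_j^{1/2}v\|_2^2\leq\frac43\|L_j^{1/2}v\|_2^2$. We use the first bound when $i=j$, and the second one in each of the variables $x_i$ and $x_j$ when $i\neq j$. For $v$ in the domain of $\Delta_\lambda$ this yields
$$\|Vv\|_2^2=\sum_{i,j\in\Lambda}\int V_iV_j|v|^2dm\leq\frac{16}9\sum_{i,j=1}^n\|L_i^{1/2}L_j^{1/2}v\|_2^2=\frac{16}9\|\Delta_\lambda v\|_2^2.$$
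Taking $v=(\Delta_\lambda+\varepsilon)^{-1}F$ and letting $\varepsilon\to0^+$ proves \eqref{rellich}.

Let now $\gamma,h>0$ and $T=h^{-1}\int_0^\infty e^{-t/h}W_t\,dt$. For $i\geq1$,
$$hT^i=\int_0^\infty\frac{(t/h)^{i-1}}{(i-1)!}e^{-t/h}W_t\,dt,$$
so $h\sum_{i\geq1}T^i=\mathcal G$ on nonnegative functions. We apply the filling scheme to $f$ with $S=X$, $a=\gamma$, $T_0=I$ and $T_i=T$, $i\geq1$. Outside $\Omega$,
$$\mathcal Gf\leq h\sum_{i\geq0}w_i=h\sum_{i\geq0}T^iG\leq h\gamma+\mathcal GG.$$
By \eqref{fill} and \eqref{rellich},
$$m(\{V\mathcal Gf>\gamma,\ hV\leq1/2\})\leq m(\Omega)+\frac{64}{9\gamma^2}\|G\|_2^2\leq\frac9\gamma\|f\|_1.$$
It remains to let $h\to0^+$.
\end{proof}

We can now prove the theorem. Let $x\in X$ and $t>0$. If $tV(x)\leq n$, then $\kappa_t(x)\leq2n$, and there is $s\in\mathcal T$ with $t\leq s\leq t(1+1/n)$. By \eqref{H1}, $W_tf(x)\leq e^{48}W_sf(x)$. If $tV(x)>n$, then $\kappa_t(x)\leq2tV(x)$, and \eqref{H1} gives the same inequality for every $s\in[t,t+1/V(x)]$. In this second case we average in $s$. Altogether,
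$$W_*(f)\leq e^{48}\big(\mathcal M(f)+V\mathcal Gf\big),$$
and Theorem~\ref{maximal} follows from Propositions~\ref{grid} and \ref{green}. \qed

\section{Proof of Theorem~\ref{gfunction}}

We need two preliminary results. The first says that each time derivative of the kernel costs a factor $\sqrt{\kappa_t(x)}$.

\begin{Prop}\label{deriv}
For $k\geq1$ and $\kappa\geq1$ there is a probability density $\rho_{k,\kappa}\leq C\sqrt\kappa$, supported in $[1/4,4]$, such that
$$|t^k\partial_t^kW_t(x,y)|\leq C\kappa^{k/2}\int W_{\sigma t}(x,y)\rho_{k,\kappa}(\sigma)\,d\sigma$$
for all $t>0$ and $x,y\in X$ with $\kappa_t(x)\leq\kappa$. When $k=1$ the support is contained in $[1/2,2]$.
\end{Prop}

\begin{proof}
Let $k=1$, $\delta=1/(2\sqrt\kappa)$ and $\ell(r)=\log W_{te^r}(x,y)$. By \eqref{K2} and \eqref{kappa}, $(e^{13r}\ell'(r))'\geq-C\kappa$ for $|r|\leq1/2$. Choose $\epsilon=\pm1$ with $\epsilon\ell'(0)=|\ell'(0)|$. Integrating twice, we get
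$$\ell(\epsilon r)-\ell(0)\geq e^{-7}|\ell'(0)|r-C\kappa r^2,\qquad0\leq r\leq1/2.$$
Hence $r|\ell'(0)|e^{\ell(0)}\leq Ce^{\ell(\epsilon r)}$ for $0\leq r\leq\delta$. Integration over this interval gives
$$|t\partial_tW_t(x,y)|\leq C\kappa\int_{-\delta}^\delta W_{te^r}(x,y)\,dr.$$
So we can take as $\rho_{1,\kappa}$ the uniform density on $[e^{-\delta},e^\delta]$.

For $k\geq2$ we argue by induction. The semigroup law gives
$$\partial_t^kW_t(x,y)=\int_X\partial_sW_s(x,z)\,\partial_s^{k-1}W_s(z,y)\Big|_{s=t/2}\,dm(z).$$
Put $K_i=400\cdot2^i\kappa$, $Y_0=\{\kappa_t\leq K_0\}$ and $Y_i=\{K_{i-1}<\kappa_t\leq K_i\}$, $i\geq1$. After multiplication by $t^k$, the contribution of $z\in Y_i$ is at most
$$C\kappa^{k/2}2^{i(k-1)/2}\iint\Big(\int_{Y_i}W_{\sigma t/2}(x,z)W_{\sigma't/2}(z,y)\,dm(z)\Big)\rho_{1,\kappa}(\sigma)\rho_{k-1,K_i}(\sigma')\,d\sigma\,d\sigma'.$$
For $i=0$ the inner integral is at most $W_{(\sigma+\sigma')t/2}(x,y)$. For $i\geq1$ and $z\in Y_i$, since $t/4\leq\sigma t/2\leq t$, \eqref{H2} gives
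$$W_{\sigma t/2}(x,z)\leq2^{24\kappa-K_{i-1}/8}W_{\sigma t}(x,z)\leq2^{-2^i}W_{\sigma t}(x,z).$$
The inner integral is then at most $2^{-2^i}W_{(\sigma+\sigma'/2)t}(x,y)$.

Regard $\sigma$ and $\sigma'$ as independent random variables. Both $(\sigma+\sigma')/2$ and $\sigma+\sigma'/2$ take values in $[1/4,4]$ and have densities bounded by $2\|\rho_{1,\kappa}\|_\infty$. We take as $\rho_{k,\kappa}$ the convex combination of the densities so obtained, with weights proportional to the summable sequence $2^{i(k-1)/2}2^{-2^i}$, $i\geq0$.
\end{proof}

The second result is a weak type estimate for a discrete square function. Its point is that only the mass that reaches $S$ appears on the right hand side.

\begin{Prop}\label{discrete}
Let $h>0$, $T=W_h$, and let $F\in L^1$ be real valued. Assume that $S\subset X$ is measurable and that $J_0,\dots,J_M$ are nonnegative functions such that
$$T^i|F|\leq J_i\ \text{ on }S\quad(0\leq i\leq M),\qquad TJ_{i-1}\leq J_i\ \text{ on }X\quad(1\leq i\leq M).$$
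Then
$$\Big\|\chi_S\Big(\sum_{i=1}^M|T^iF-T^{i-1}F|^2\Big)^{1/2}\Big\|_{1,\infty}\leq C\|J_M\|_1.$$
\end{Prop}

\begin{proof}
The positive and negative parts of $F$ satisfy the hypotheses, so we may assume that $F\geq0$. Given $a>0$, we apply the filling scheme with $T_0=I$ and $T_1=\dots=T_M=T$. On $S$ we have $w_i\leq T^iF\leq J_i$. Outside $S$ we have $w_0=0$ and $w_i=Tw_{i-1}$. By induction, $w_i\leq J_i$ on all of $X$. Therefore $\|G\|_1=\|w_M\|_1\leq\|J_M\|_1$.

For $i>M$ put $e_i=0$ and $w_i=Tw_{i-1}$. For complex $z$ with $|z|<1$ we have, in $L^2$,
$$\sum_{i\geq0}(w_i-w_{i-1})z^i=(1-z)(I-zT)^{-1}\sum_{i\geq0}e_iz^i.$$
If $0\leq\xi\leq1$, then $|1-z|\leq|1-z\xi|+1-\xi\leq2|1-z\xi|$. The spectral theorem and Parseval's identity give
$$\sum_i\|w_i-w_{i-1}\|_2^2\leq4\sum_i\|e_i\|_2^2\leq4a\|G\|_1.$$
By \eqref{fill} and Chebyshev's inequality, the subset of $S$ where the square function exceeds $a$ has measure at most $5\|G\|_1/a$.
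\end{proof}

Fix $0\leq f\in L^1$ and write $u(t,x)=W_tf(x)$. Let $g_{k,q}^0(f)(x)$ and $g_{k,q}^\infty(f)(x)$ be the $L^q(dt/t)$ norms of $t^k\partial_t^ku(t,x)$ over $\{t:tV(x)\leq n\}$ and $\{t:tV(x)>n\}$, respectively. The theorem will follow from two claims.

\begin{Cl}\label{Claim1}
For $k\geq1$ and $2\leq q\leq\infty$, $g_{k,q}^\infty(f)\leq C(1+N^{\theta-1/2})\,V\mathcal Gf$.
\end{Cl}

\begin{Cl}\label{Claim2}
For $k\geq1$, $\|g_{k,2}^0(f)\|_{1,\infty}\leq Cn^{(2k-1)/4}\|f\|_1$.
\end{Cl}

Indeed, Claim~\ref{Claim1} and Proposition~\ref{green} give the required bound for $g_{k,q}^\infty$. On a line or a half line one has $\|F\|_\infty^2\leq2\|F\|_2\|F'\|_2$ whenever $F,F'\in L^2$, and hence $\|F\|_q\leq C\|F\|_2^{1/2+1/q}\|F'\|_2^{1/2-1/q}$. We apply this to $F=t^k\partial_t^ku$ as a function of $\log t$, for which $F'=kF+t^{k+1}\partial_t^{k+1}u$. The result is
$$g_{k,q}^0(f)\leq Cn^\theta\Big(n^{-(2k-1)/4}g_{k,2}^0(f)+n^{-(2k+1)/4}g_{k+1,2}^0(f)\Big).$$
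Claim~\ref{Claim2}, for $k$ and $k+1$, then gives $\|g^0_{k,q}(f)\|_{1,\infty}\leq Cn^\theta\|f\|_1$.

\begin{proof}[Proof of Claim~\ref{Claim1}]
We may assume that $V(x)>0$. Let $s=2^in/V(x)$, where $i\geq0$, and $\kappa=\min\{3sV(x),N\}$. By \eqref{kappa}, $\kappa_t(x)\leq\kappa$ for $s\leq t\leq2s$. For these $t$, Proposition~\ref{deriv} gives
$$|t^k\partial_t^ku(t,x)|\leq\frac{C\kappa^{k/2}}s\int_{s/4}^{8s}u(\tau,x)\rho_{k,\kappa}(\tau/t)\,d\tau.$$
The norm of $\rho_{k,\kappa}$ in $L^q(d\sigma/\sigma)$ is at most $C\kappa^{(1-1/q)/2}$, and $1/s\leq3V(x)/\kappa$. By Minkowski's inequality,
$$\|t^k\partial_t^ku(t,x)\|_{L^q([s,2s],dt/t)}\leq C\kappa^{\theta-1/2}V(x)\int_{s/4}^{8s}u(\tau,x)\,d\tau.$$
Since $1\leq\kappa\leq N$, we have $\kappa^{\theta-1/2}\leq1+N^{\theta-1/2}$. Summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{Claim2}]
Fix $\gamma>0$ and let $S=\{W_*(f)\leq\gamma\}$. By Theorem~\ref{maximal},
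\begin{equation}\label{exc}
m(X\setminus S)\leq C\log(n+1)\frac{\|f\|_1}\gamma\leq Cn^{(2k-1)/4}\frac{\|f\|_1}\gamma.
\end{equation}

\emph{Step 1. Decomposition at dyadic times.} For $r\geq0$ let $\varphi(r)=\min\{r,2\gamma\}$ and $\Psi(r)=2\int_0^r\varphi$. The function $\Psi$ is convex and $0\leq\Psi(r)\leq4\gamma r$. The remainder
$$\Psi(r)-\Psi(r_0)-\Psi'(r_0)(r-r_0)=2\int_{r_0}^r(\varphi(v)-\varphi(r_0))\,dv$$
is at least $(\varphi(r)-\varphi(r_0))^2$, because $0\leq\varphi'\leq1$. If $r_0\leq\gamma$, it is also at least $2\gamma(r-2\gamma)_+$.

For $j\in\mathbb Z$ we write $s=2^j$ and
$$u_j=W_sf,\qquad\varphi_j=\varphi(u_j),\qquad b_j=(u_j-2\gamma)_+,\qquad E_j=\int\Psi(u_j)\,dm.$$
Thus $u_j=\varphi_j+b_j$. We also define
$$J_j(\tau)=\frac1{2\gamma}\big(W_\tau(\Psi(u_j))-\Psi(W_\tau u_j)\big),\qquad\tau>0.$$
By Jensen's inequality,
\begin{equation}\label{super}
J_j(\tau)\geq0,\qquad W_hJ_j(\tau)\leq J_j(\tau+h),\qquad \tau,h>0.
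\end{equation}
In particular $\|J_j(\tau)\|_1$ is nondecreasing in $\tau$, and $E_j$ is nonincreasing in $j$. Put $\mu_j=\|J_j(31s)\|_1=(E_j-E_{j+5})/2\gamma$. Since $0\leq E_j\leq4\gamma\|f\|_1$,
\begin{equation}\label{mu}
\sum_{j\in\mathbb Z}\mu_j\leq10\|f\|_1.
\end{equation}

In the remainder we take $r=u_j(y)$ and $r_0=W_\tau u_j(x)$, and we integrate against $W_\tau(x,y)\,dm(y)$. The integral equals $2\gamma J_j(\tau)(x)$. If $x\in S$, then $r_0\leq\gamma$, and the second lower bound gives
\begin{equation}\label{leak}
W_\tau b_j\leq J_j(\tau)\quad\text{on }S,\qquad\tau>0.
\end{equation}
The first lower bound gives $W_\tau(\varphi_j^2)-(W_\tau\varphi_j)^2\leq2\gamma J_j(\tau)$ on $X$. Integrating this with $\tau=s$, we get
\begin{equation}\label{energy}
\|\varphi_j\|_2^2-\|W_s\varphi_j\|_2^2\leq E_j-E_{j+1}.
\end{equation}

The intervals $[3s,6s]$ cover $(0,\infty)$, and on each of them $u(t)=W_{t-s}\varphi_j+W_{t-s}b_j$. Let $S_j=S\cap\{sV\leq n\}$. Then
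\begin{equation}\label{split}
g_{k,2}^0(f)\leq\Big(\sum_j\Gamma_j^2\Big)^{1/2}+6^k\Big(\sum_jB_j^2\Big)^{1/2}\quad\text{on }S,
\end{equation}
where
$$\Gamma_j^2=\int_{3s}^{6s}|t^k\partial_t^kW_{t-s}\varphi_j|^2\frac{dt}t,\qquad
B_j^2=\chi_{S_j}\,s^{2k-1}\int_{3s}^{6s}|\partial_t^kW_{t-s}b_j|^2dt.$$
For $\xi\geq0$ we have $(6s\xi)^{2k}e^{-4s\xi}\leq C(1-e^{-2s\xi})$. So the spectral theorem and \eqref{energy} give
\begin{equation}\label{good}
\sum_j\|\Gamma_j\|_2^2\leq C\sum_j(E_j-E_{j+1})\leq C\gamma\|f\|_1.
\end{equation}
In the next two steps we fix $j$ and prove that
\begin{equation}\label{bad}
\|B_j\|_{1,\infty}\leq Cn^{(2k-1)/4}\mu_j.
\end{equation}

\emph{Step 2. Increments of a fixed length.} For an integer $l\geq0$ let $h=2^{-l}s$ and
$$D_l(F)=\Big(\sum_{2^l<i\leq2^{l+2}}|W_{ih}F-W_{(i-1)h}F|^2\Big)^{1/2}.$$
For $d=0,\dots,k$ let $H_d(\sigma)=s^d\partial_\sigma^dW_\sigma b_j$. We show that, if $F$ is the average of $H_d(\sigma)$ with respect to a probability measure on $[s,2s]$, then
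\begin{equation}\label{key}
\|\chi_{S_j}D_l(F)\|_{1,\infty}\leq Cn^{d/2}\mu_j,\qquad l\geq0.
\end{equation}
Let $Y=\{\kappa_s\leq2000n\}$, $F'=F\chi_Y$ and $F''=F-F'$.

By Proposition~\ref{deriv} with $\kappa=4000n$ (or trivially, if $d=0$), there is a probability measure $\pi$ on $[s/4,8s]$ such that $|F'|\leq Cn^{d/2}\int W_\sigma b_j\,d\pi(\sigma)$. By \eqref{leak} and \eqref{super}, Proposition~\ref{discrete} applies to $F'$ with the functions
$$Cn^{d/2}\int J_j(\sigma+ih)\,d\pi(\sigma),\qquad0\leq i\leq2^{l+2}.$$
Since $\sigma+ih\leq12s$, we obtain $\|\chi_SD_l(F')\|_{1,\infty}\leq Cn^{d/2}\mu_j$.

For $F''$ we use Proposition~\ref{deriv} with $\kappa=2\kappa_s(y)$, together with the bound for the density. This gives
$$|F''(y)|\leq C\kappa_s(y)^{(d+1)/2}\int W_\sigma b_j(y)\,d\pi'(\sigma),$$
where $\pi'$ is the uniform probability measure on $[s/4,8s]$ if $d\geq1$, and the measure that defines $F$ if $d=0$. Let $x\in S_j$ and $s\leq\tau\leq4s$. Then $\kappa_\tau(x)\leq5n$, and the same proposition gives
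$$|\partial_\tau W_\tau(x,y)|\leq\frac{Cn}{s^2}\int_{s/2}^{8s}W_{\sigma'}(x,y)\,d\sigma'.$$
For $s/2\leq\sigma'\leq8s$ we have $\kappa_{\sigma'}(x)\leq9n$ and $\kappa_{\sigma'}(y)\geq\kappa_s(y)/2$. So, if $y\notin Y$, \eqref{H2} implies that
$$W_{\sigma'}(x,y)\leq2^{216n-\kappa_s(y)/4}W_{2\sigma'}(x,y)\leq2^{-\kappa_s(y)/8}W_{2\sigma'}(x,y).$$
Moreover $n\kappa_s(y)^{(d+1)/2}2^{-\kappa_s(y)/8}\leq C$, since $n\leq\kappa_s(y)$. Therefore, on $S_j$,
$$D_l(F'')\leq\int_s^{4s}|\partial_\tau W_\tau F''|\,d\tau\leq\frac Cs\int\!\!\int_{s/2}^{8s}W_{\sigma+2\sigma'}b_j\,d\sigma'\,d\pi'(\sigma).$$
Here $\sigma+2\sigma'\leq24s$, so \eqref{leak} gives $\|\chi_{S_j}D_l(F'')\|_1\leq C\mu_j$. This proves \eqref{key}.

\emph{Step 3. Summation over the lengths.} Let $F=H_{k-1}(s)$. With $t=2s+\tau$ we have, on $S_j$,
$$B_j^2=s\int_s^{4s}|\partial_\tau W_\tau F|^2d\tau=\lim_{l\to\infty}2^lD_l(F)^2.$$
For $l\geq1$, we apply the identity $2(\alpha^2+\beta^2)=(\alpha+\beta)^2+(\beta-\alpha)^2$ to consecutive pairs of increments of length $h=2^{-l}s$. It gives
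$$2D_l(F)^2\leq D_{l-1}(F)^2+D_l(W_hF-F)^2.$$
Now $W_hF-F=2^{-l}F_l$, where $F_l$ is the mean of $H_k$ over $[s,s+h]$. Hence, for every integer $K\geq0$,
$$B_j\leq\chi_{S_j}\Big(2^{K/2}D_K(F)+\sum_{l>K}2^{-l/2}D_l(F_l)\Big).$$
Choose $K$ with $\sqrt n\leq2^K<2\sqrt n$, and denote the terms on the right by $Z_K,Z_{K+1},\dots$. By \eqref{key}, with $d=k-1$ for $Z_K$ and $d=k$ for the others,
$$\|Z_l\|_{1,\infty}\leq C2^{-(l-K)/2}n^{(2k-1)/4}\mu_j,\qquad l\geq K.$$
If $\sum_lZ_l(x)>a$, then $Z_l(x)>c\,2^{-(l-K)/4}a$ for some $l$. Adding the measures of these sets proves \eqref{bad}.

\emph{Step 4. Conclusion.} We have
$$m\Big(\Big\{\sum_jB_j^2>\gamma^2\Big\}\Big)\leq\sum_j\Big(m(\{B_j>\gamma\})+\frac1{\gamma^2}\int_{\{B_j\leq\gamma\}}B_j^2\,dm\Big)\leq\frac3\gamma\sum_j\|B_j\|_{1,\infty}.$$
By \eqref{bad} and \eqref{mu}, this is at most $Cn^{(2k-1)/4}\|f\|_1/\gamma$. Together with \eqref{exc}, \eqref{split} and \eqref{good}, it yields
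$$m\big(\{g_{k,2}^0(f)>(1+6^k)\gamma\}\big)\leq Cn^{(2k-1)/4}\frac{\|f\|_1}\gamma.$$
This proves Claim~\ref{Claim2}, and with it Theorem~\ref{gfunction}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

For a smooth function $u$ of $t$, and for $t_0>0$ and $0<\eta\leq1$, let
$$\delta^k_{t_0,\eta}u=\sum_{i=0}^k(-1)^{k-i}\binom ki u(t_0(1+i\eta)).$$
Its modulus is at most $(\eta t_0)^{k-1}\int_{t_0}^{t_0(1+k\eta)}|u^{(k)}(t)|\,dt$. By H\"older's inequality,
\begin{equation}\label{diff}
\big|\delta^k_{t_0,\eta}W_tf(x)\big|\leq k\,\eta^{2\theta}g_{k,q}(f)(x).
\end{equation}
Here $t_0$ may depend on $x$. We will use twice the fact that the $k$-th difference of a bounded nonconstant function on $\mathbb Z$ is not identically zero, since otherwise the function would be a polynomial.

The term $n^\theta$ comes from many point masses placed at random far from the boundary.

\begin{Prop}\label{lower1}
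$\|g_{k,q}\|_w\geq c\,n^\theta$.
\end{Prop}

\begin{proof}
Let $\mathbb W_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and $\mathbb K=\delta^k_{t_0,\eta}\mathbb W_t$, with $t_0$ constant. We first show that, for every finite set $\Pi\subset\mathbb R^n$ and every $\varepsilon>0$,
\begin{equation}\label{transfer}
\varepsilon\Big|\Big\{x\in\mathbb R^n:\Big|\sum_{y\in\Pi}\mathbb K(x-y)\Big|>\varepsilon\Big\}\Big|\leq k\,\eta^{2\theta}\|g_{k,q}\|_w\,\#\Pi.
\end{equation}
By \eqref{diff}, the operator $\delta^k_{t_0,\eta}W_t$ is of weak type (1,1) with constant at most $k\eta^{2\theta}\|g_{k,q}\|_w$. Its kernel is continuous, so by Fatou's lemma the inequality extends to finite sums of point masses. Let $\bar\xi=(\xi,\dots,\xi)$, and put the mass $\xi^{2\sum\lambda_j}$ at each point of $\bar\xi+\Pi$. By \eqref{bessel}, as $\xi\to\infty$,
$$\xi^{2\sum\lambda_j}W_t(\bar\xi+x,\bar\xi+y)\to\mathbb W_t(x-y),\qquad\xi^{-2\sum\lambda_j}\prod_j(\xi+x_j)^{2\lambda_j}\to1.$$
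A second application of Fatou's lemma gives \eqref{transfer}.

Taking a single point and $t_0=\eta=1$, we see that $\|g_{k,q}\|_w$ has a positive lower bound that depends only on $n$ and $k$. It is therefore enough to consider $n$ larger than a constant depending on $k$.

Let $\Phi$ be the standard normal distribution function. Fix $i_0\in\mathbb Z$ such that the $k$-th difference of $i\mapsto\Phi(i/\sqrt2)$ at $i_0$ is not zero, and denote its modulus by $4\varepsilon$. Choose $R$ with $|B(0,R)|=1/10$, and let
$$\eta=n^{-1/2},\qquad t_0=\frac{R^2}{2n}(1+i_0\eta).$$
The integral $\int_{|y|>R}\mathbb W_t(y)\,dy$ is the probability that a $\chi^2$ variable with $n$ degrees of freedom exceeds $R^2/2t$. For $t=t_0(1+i\eta)$ we have $R^2/2t=n-(i_0+i)\sqrt n+O(1)$. By the central limit theorem, the probability tends to $\Phi((i_0+i)/\sqrt2)$. Hence, for large $n$,
\begin{equation}\label{mean}
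\Big|\int_{|y|>R}\mathbb K(y)\,dy\Big|>3\varepsilon.
\end{equation}
On the other hand, for $|y|>R$ and every $t>0$, Stirling's formula gives
$$\mathbb W_t(y)\leq\Big(\frac n{2\pi eR^2}\Big)^{n/2}=\frac{10\,(n/2e)^{n/2}}{\Gamma(n/2+1)}\leq\frac{10}{\sqrt{\pi n}}.$$
Thus, for large $n$,
\begin{equation}\label{var}
\int_{|y|>R}\mathbb K(y)^2dy\leq\frac{10\cdot4^k}{\sqrt{\pi n}}\leq\frac{\varepsilon^2}{10}.
\end{equation}

Fix such an $n$, and let $\Pi$ be a Poisson point process of unit intensity in the ball $B(0,L+\sqrt L)$. For $|x|<L$ consider
$$Z(x)=\sum_{y\in\Pi,\ |x-y|>R}\mathbb K(x-y).$$
If $L$ is large, \eqref{mean} shows that the mean of $Z(x)$ has modulus greater than $2\varepsilon$, for all these $x$. Its variance is at most the integral in \eqref{var}. So $|Z(x)|>\varepsilon$ with probability at least $9/10$. Also, with probability at least $9/10$, no point of $\Pi$ lies within distance $R$ of $x$. Hence $x$ belongs to the set in \eqref{transfer} with probability at least $4/5$. Taking expectations in \eqref{transfer}, we get
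$$\tfrac45\,\varepsilon\,|B(0,L)|\leq k\,n^{-\theta}\|g_{k,q}\|_w\,|B(0,L+\sqrt L)|.$$
We conclude by letting $L\to\infty$.
\end{proof}

The term $N^{\theta-1/2}$ comes from a single mass at the origin.

\begin{Prop}\label{lower2}
Let $d=\sum_{j=1}^n(\lambda_j+1/2)$. There is $d_0\geq1$, depending only on $k$, such that $\|g_{k,q}\|_w\geq c\,d^{\theta-1/2}$ whenever $d\geq d_0$.
\end{Prop}

\begin{proof}
Write $\varrho=|x|^2/4$. By \eqref{kernel} and \eqref{bessel}, as $y\to0$,
$$W_t(x,y)\to U(t,x)=A_\lambda t^{-d}e^{-\varrho/t},\qquad A_\lambda^{-1}=\prod_{j=1}^n4^{\lambda_j}\Gamma(\lambda_j+1/2).$$
Since $\int U(1,x)\,dm(x)=1$, the homogeneity of $m$ gives
\begin{equation}\label{vol}
m(\{\varrho<r\})=\frac{r^d}{A_\lambda\Gamma(d+1)},\qquad r>0.
\end{equation}
Fix $i_0\in\mathbb Z$ at which the $k$-th difference of $i\mapsto e^{-i^2/2}$ is not zero. Let $\eta=d^{-1/2}$ and $t_0(x)=\varrho(1+i_0\eta)/d$. With $v=(1+i_0\eta)(1+i\eta)$,
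$$U\big(t_0(x)(1+i\eta),x\big)=A_\lambda\Big(\frac d{e\varrho}\Big)^de^{-d(\log v+1/v-1)}.$$
The last factor does not depend on $x$, and it tends to $e^{-(i_0+i)^2/2}$ as $d\to\infty$. Hence, for large $d$,
$$|\delta^k_{t_0(x),\eta}U(\cdot,x)|\geq cA_\lambda\Big(\frac d{e\varrho}\Big)^d,\qquad x\in X.$$
We apply \eqref{diff} to nonnegative functions of integral one whose supports shrink to the origin. Fatou's lemma, \eqref{vol} and Stirling's formula give
$$k\,d^{-\theta}\|g_{k,q}\|_w\geq c\,\Big\|A_\lambda\Big(\frac d{e\varrho}\Big)^d\Big\|_{1,\infty}=c\,\frac{(d/e)^d}{\Gamma(d+1)}\geq\frac c{\sqrt d}.\qedhere$$
\end{proof}

Observe that $N-3n/2\leq d\leq N$. If $N\geq\max\{3n,2d_0\}$, then $N/2\leq d\leq N$, and Proposition~\ref{lower2} gives $\|g_{k,q}\|_w\geq cN^{\theta-1/2}$. Otherwise $N^{\theta-1/2}\leq Cn^\theta$. In both cases Proposition~\ref{lower1} completes the proof of Theorem~\ref{sharp}. \qed

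\begin{Rm}\label{euclid}
For the Gauss kernel on $\mathbb R^n$ one has $\ell'\geq-n/2$ and $\ell''+\ell'=-n/2$. So Proposition~\ref{liyau} holds with $V=0$ and $\kappa_t=n$, and the rest of Sections 2 and 3 applies without change. Proposition~\ref{lower1} also applies, and the translation by $\bar\xi$ is not needed. Hence, for the classical heat semigroup, the weak type (1,1) constant of $g_{k,q}$ lies between $c_kn^\theta$ and $C_kn^\theta$. In particular, that of the classical heat g-function has exact order $n^{1/4}$.
\end{Rm}

\begin{thebibliography}{99}

\bibitem{BCC} J.J. Betancor, A.J. Castro and J. Curbelo, \emph{Harmonic analysis operators associated with multidimensional Bessel operators}, arXiv:1003.0397.

\bibitem{BCN} J.J. Betancor, A.J. Castro and A. Nowak, \emph{Calder\'on-Zygmund operators in the Bessel setting}, arXiv:1012.5638.

\bibitem{CS} A.J. Castro and T.Z. Szarek, \emph{Calder\'on-Zygmund operators in the Bessel setting for all possible type indices}, arXiv:1110.5659.

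\bibitem{CO} R.V. Chacon and D.S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. 4 (1960), 153--160.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{De} L. Deleaval, \emph{Two results on the Dunkl maximal operator}, Studia Math. 203 (2011), 47--68.

\bibitem{Gu} R.F. Gundy, \emph{A decomposition for $L^1$-bounded martingales}, Ann. Math. Statist. 39 (1968), 134--138.

\bibitem{LLL} Bo Li, Ji Li and Jinxia Li, \emph{A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup}, arXiv:2610.21847.

\bibitem{LS} H.-Q. Li and P. Sj\"ogren, \emph{Sharp endpoint estimates for some operators associated with the Laplacian with drift in Euclidean space}, arXiv:1701.04936.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

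\bibitem{MeS} M.T. Men\'arguez and F. Soria, \emph{On the maximal operator associated to a convex body in $\mathbb R^n$}, Collect. Math. 43 (1992), 243--251.

\bibitem{MS} B. Muckenhoupt and E.M. Stein, \emph{Classical expansions and their relation to conjugate harmonic functions}, Trans. Amer. Math. Soc. 118 (1965), 17--92.

\bibitem{Mu} S. Mukherjee, \emph{Dimension free weak-type endpoint estimates for the vectors of the Dunkl--Riesz transform}, arXiv:2609.08492.

\bibitem{OSS} Y. Ouyang, D. Spector and C.B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{Ros} H. Rost, \emph{The stopping distributions of a Markov process}, Invent. Math. 14 (1971), 1--16.

\bibitem{Rot} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{SS} D. Spector and C.B. Stockdale, \emph{The weak-type (1,1) bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

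\bibitem{St} E.M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}, Ann. of Math. Studies 63, Princeton Univ. Press, 1970.

\bibitem{WYZ} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, \emph{The Lebesgue differentiation theorem in infinite dimensions}, arXiv:2612.15441.

\bibitem{W} G.N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
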